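\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\mathit{diff}}
\newcommand{\no}[1]{{:}#1{:}}

\title{Lowest-energy representations of extended\\ diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
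We solve the integration problem for lowest-energy representations of
extended diffeomorphism algebras in $N\geq2$ dimensions. For any extension
of the diffeomorphism group, central or not, and any smooth lowest-energy
representation, unitary or not, the whole Lie algebra acts by limits of
operators from the kernel of the extension. The Fock modules of Eswara-Rao,
Moody and Larsson, with a unitary Virasoro module as internal space, do
extend to all smooth vector fields. A diffeomorphism can be implemented on
them if and only if it preserves the oriented time lines. Gauge algebras
are treated in the same way.
\end{abstract}

\section{Introduction}

The unitary lowest-energy modules of the Virasoro algebra integrate to an
extension of the diffeomorphism group of the circle \cite{GW85}. In higher
dimensions, Eswara-Rao and Moody \cite{ERM94} and Larsson \cite{Lar99} found
lowest-energy modules for abelian extensions of the algebra of polynomial
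vector fields. Their algebraic theory is now well developed
\cite{BB99,Bil06,BF14}, and the extensions have been integrated to groups
\cite{Bil03}. A quantum theory with general covariance needs more, namely
an action of the diffeomorphisms themselves. Do these modules carry one?
If they do not, can another module or another extension do better?

The closest results that we know are those of Janssens and Niestijl
\cite{JNi24}, who proved that projective unitary positive-energy
representations of the connected diffeomorphism group are trivial for
$N\geq2$, and the localization theorem of Janssens and Neeb \cite{JNe24}
for gauge groups. Both assume unitarity and a central extension. The
modules of \cite{ERM94,Lar99} come with neither, so it has remained
possible that they point to a way around these theorems.

We show that there is no such way. Wherever a representation is not
accounted for by the kernel of the extension, any two time flows with lowest
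energy must point in the same direction (theorem \ref{main}). The kernel is
arbitrary: it need not be abelian or local. No inner product is used. It
follows that no extension of the diffeomorphism group has an essential
lowest-energy representation (corollary \ref{group}).

The obstruction is sharp. We complete the Fock modules so that all smooth
vector fields act, and we implement every diffeomorphism that theorem
\ref{main} does not forbid (theorem \ref{fock}). These are the
Carrollian diffeomorphisms $(t,x)\mapsto(\tau(t,x),\chi(x))$.

Our proof reads the energy condition as a condition on rapidly oscillating
test functions, an idea familiar from the microlocal spectrum condition
\cite{Rad96,SVW02}. The energy estimates used for integration are those of
\cite{GW85,TL99}. We do not treat Hamiltonians that do not move spacetime,
such as the generator of reparametrizations of a world line, nor the
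thermal representations included in \cite{JNi24}. For Larsson's modules
with non-zero $\widehat{gl(N)}$ currents the obstruction applies, but we do
not prove the converse.

\section{Extension}

Let $M$ be a manifold of dimension $N$, and $\diff(M)$ the Lie algebra of
complex smooth vector fields with compact support. Those supported in a
compact set $K$ form a Fr\'echet space $\diff_K(M)$. Instead of fixing a
cocycle, we describe an extension by what it does in a representation.

The representation space $V$ is a sequentially complete Hausdorff locally
convex space. It is given as the inductive limit of an increasing sequence
of closed subspaces $V_a$, called {\em steps}. The choice $V_a=V$ is always
allowed; proper steps will be needed in section \ref{real}. We write
$\End V$ for the continuous operators, with the topology of pointwise
convergence.

\begin{definition}\label{defreal}
A realization of $\diff(M)$ consists of a linear map
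$\xi\mapsto\LL_\xi\in\End V$ and a closed Lie subalgebra
$\fn\subset\End V$ such that
\begin{equation}
[\LL_\xi,\LL_\eta]-\LL_{[\xi,\eta]}\in\fn,\qquad
[\LL_\xi,\fn]\subset\fn,
\label{ext}
\end{equation}
and such that $(\xi,v)\mapsto\LL_\xi v$ maps each $\diff_K(M)\times V_a$
continuously into some step.
\end{definition}

Thus $\fn$ contains the Schwinger terms. For a projective representation
one takes $\fn=\CC$.

The {\em support} $\Sigma$ of a realization is the complement of the union
of all open sets $O$ such that $\LL_{[\xi,\eta]}\in\fn$ whenever $\xi,\eta$
are supported in $O$. The identity
\begin{equation}
2f\partial_\mu=[\partial_\mu,x^\mu f\partial_\mu]
 -[x^\mu\partial_\mu,f\partial_\mu]\qquad\hbox{(no sum)},
\label{perfect}
\end{equation}
with cut-offs and a partition of unity, shows that $\LL_\xi\in\fn$ for
every $\xi$ supported off $\Sigma$. We call the realization {\em essential}
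if $\Sigma\neq\emptyset$. This says exactly that not every $\LL_\xi$ lies in
$\fn$.

An invertible $W\in\End V$ {\em implements} a diffeomorphism $\gamma$ if
$W^{\pm1}$ map steps into steps and
\begin{equation}
W\fn W^{-1}=\fn,\qquad W\LL_\xi W^{-1}-\LL_{\gamma_*\xi}\in\fn.
\label{impl}
\end{equation}
The implemented diffeomorphisms form a group, which preserves $\Sigma$.
Put $\hat h(E)=\int h(t)e^{iEt}dt$.

\begin{definition}\label{deflow}
A complete real vector field $H$, with flow $\phi_t$, has lowest energy if
there is a one-parameter group $U_t$ with smooth orbits, such that $U_t$
implements $\phi_{-t}$ and the following hold.

i. For each $a$, all the $U_tV_a$ lie in one step. For each continuous
seminorm $p$ there are a continuous seminorm $p'$ and a number $m$ such that
$p(U_tv)\leq(1+|t|)^mp'(v)$ for $v\in V_a$.

ii. There is a real $E_0$ such that $\int h(t)U_tv\,dt=0$ for all $v\in V$
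and all Schwartz functions $h$ with $\supp\hat h\subset(-\infty,E_0)$.
\end{definition}

Formally $U_t=\exp(t\LL_H)=e^{itE}$. The first condition makes the spectrum
of $E$ well defined, and the second says that it is bounded below. The
spectrum may be continuous, and multiplicities are not restricted.

\begin{theorem}\label{main}
Let $H$ and $H'$ have lowest energy in the same realization. At every point
of $\Sigma$ where neither vanishes, $H'$ is a positive multiple of $H$. In
particular, this holds for $H'=\gamma_*H$ whenever $H$ has lowest energy
and $\gamma$ is implemented.
\end{theorem}

We prove this in appendix \ref{appA}.

Now let $G$ be the identity component of the group of compactly supported
diffeomorphisms of $M$. Let $\tilde G\to G$ be any extension of locally
convex Lie groups. By this we mean a smooth surjective homomorphism whose
differential has a continuous linear section $\sigma$. Denote the
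complexified Lie algebra of $\tilde G$ by $\tilde\fg$, and the kernel of
$\tilde\fg\to\diff(M)$ by $\fn_0$.

Consider a representation $\rho$ of $\tilde G$ on $V$ which is smooth, i.e.\
$\tilde G\times V\to V$ is smooth. We say that $\rho$ has lowest energy for
$H$ if there is a one-parameter group $U_t$ with smooth orbits, satisfying
{\em i} and {\em ii} with $V_a=V$, such that
$U_t\rho(g)U_{-t}=\rho(\alpha_tg)$. Here the $\alpha_t$ are automorphisms of
$\tilde G$ covering conjugation by $\phi_{-t}$. They may be inner or outer.

\begin{corollary}\label{group}
Let $M$ be connected, $N\geq2$, and let $\rho$ be a smooth representation
of $\tilde G$ with lowest energy for some $H\neq0$. Then
\[
d\rho(\tilde\fg)\subset\overline{d\rho(\fn_0)}.
\]
If $\fn_0$ is abelian, $d\rho$ vanishes on $[\tilde\fg,\tilde\fg]$. If
$\fn_0$ is solvable, $d\rho$ vanishes on an ideal that maps onto $\diff(M)$.
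\end{corollary}

\noindent{\em Proof:}
Put $\LL_\xi=d\rho(\sigma\xi)$ and $\fn=\overline{d\rho(\fn_0)}$. The
bracket in $\End V$ is separately continuous, so $\fn$ is a Lie algebra and
(\ref{ext}) holds. Smoothness of $\rho$ gives the continuity required in
definition \ref{defreal}. The operators $\rho(g)$ implement all of $G$, and
$H$ has lowest energy.

Pick $x$ with $H(x)\neq0$. Since $N\geq2$, some $\gamma\in G$ fixes $x$ and
changes the direction of $H(x)$. By theorem \ref{main}, $x\notin\Sigma$. But
$G$ is transitive and preserves $\Sigma$, so $\Sigma=\emptyset$. This is
the first claim.

If the $d$-th derived algebra of $\fn_0$ vanishes, so does that of $\fn$,
again by separate continuity. Hence $d\rho$ kills the $d$-th derived algebra
of $\tilde\fg$, which maps onto $\diff(M)$ by (\ref{perfect}).
\qed

\section{Realization}\label{real}

In this section $M=S^1\times\RR^n$ with $n=N-1\geq1$, the coordinates are
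$(t,x^i)$, and $H=\partial_t$. Repeated latin indices are summed from $1$
to $n$. Vector fields need not have compact support, except in
(\ref{impl}) and definition \ref{defreal}. Let
\begin{align}
q^i(t)&=x^i+\tilde q^i(t), &
\tilde q^i(t)&=\sum_{m\neq0}q^i_me^{-imt},\nonumber\\
p_i(t)&=\frac1{2\pi}\frac{\partial}{\partial x^i}+\tilde p_i(t), &
\tilde p_i(t)&=\frac1{2\pi}\sum_{m\neq0}p_{i,m}e^{-imt},
\end{align}
where $[p_{j,m},q^i_l]=\delta^i_j\delta_{m+l,0}$ and the other brackets of
modes vanish. The modes with $m>0$ generate a Fock space $\FF$ from a vacuum
annihilated by those with $m<0$.

Let $\MM$ be a unitary lowest-weight Virasoro module, possibly trivial. We
normalize its field $T(t)$ so that $f\partial_t\mapsto\int fT\,dt$ is a
projective representation, skew-symmetric for real $f$, with $-i\int T\,dt$
bounded below. On $\CC[x]\otimes\FF\otimes\MM$ consider
\begin{align}
\LL_\xi&=\int dt\,\Big\{
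 \no{\big(\xi^i(t,q)-\xi^0(t,q)\dot q^i\big)p_i}+\xi^0(t,q)T\Big\},
\label{Lxi}\\
A(F)&=\int dt\,F(t,q,\dot q,\ddot q).\nonumber
\end{align}
For the moment $\xi$ and $F$ are trigonometric polynomials in $t$ and
polynomials in the other variables. Normal ordering puts the positive modes
of $p_i$ on the left and the others on the right.

We use theorem 3.1 of \cite{Lar99}, with the $\widehat{gl(N)}$ currents set
to zero, in the following form:
\begin{equation}
\begin{gathered}
{}[\LL_\xi,\LL_\eta]=\LL_{[\xi,\eta]}+A(c(\xi,\eta)),\\
[\LL_\xi,A(F)]=A(\xi\cdot F),\qquad [A(F),A(F')]=0.
\end{gathered}
\label{rel}
\end{equation}
Here $c(\xi,\eta)$ is a polynomial in $\dot q,\ddot q$ of bounded degree,
whose coefficients are bidifferential expressions in $\xi,\eta$. It collects
the double contractions and the central term of $\MM$; its explicit form will
not matter. Further, $\xi\cdot F$ is the Lie derivative of the Lagrangian
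$F\,dt$ under the point transformation $\xi$. It corresponds to
$[\LL_\xi,q^i]=\xi^i-\xi^0\dot q^i$.

We now complete the module. Give $\FF$ the positive definite inner product
for which
\begin{equation}
p_{i,m}^*=-m\,q^i_{-m}.
\label{adj}
\end{equation}
It is only auxiliary; the $\LL_\xi$ are not skew-symmetric for it. The group
$U(n)$ acts unitarily on $\FF$, with $\tilde q$ in the defining representation
and $\tilde p$ in its dual. Its centre measures the {\em charge}, which is
the number of $q$'s minus the number of $p$'s. An irreducible representation
$\lambda$ of $U(n)$ has a definite charge $|\lambda|$.

Let $E\geq0$ be the energy operator on $\FF\otimes\MM$, so that
$\LL_{\partial_t}=iE$ up to a constant. Let $S_\lambda$ be the completion of
the $\lambda$-isotypic component in the norms
$\|v\|_r=\|(1+E)^rv\|$, $r=0,1,\dots$. Set
\begin{equation}
V_a=\prod_{|\lambda|\geq-a}C^\infty(\RR^n,S_\lambda),\qquad
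V=\bigcup_aV_a,\qquad
\cA=C^\infty(M)[[\dot q,\ddot q]].
\label{V}
\end{equation}
Then $V$ is a strict inductive limit of Fr\'echet spaces, hence complete,
and it contains $\CC[x]\otimes\FF\otimes\MM$ as a dense subspace. For smooth
$f$ we interpret $f(t,q)$ as the Taylor series
\begin{equation}
f(t,q(t))=\sum_\alpha\frac1{\alpha!}\,\partial_x^\alpha f(t,x)\,
\tilde q(t)^\alpha.
\label{taylor}
\end{equation}

A diffeomorphism of $M$ is {\em Carrollian} if it maps oriented time lines
to oriented time lines:
\begin{equation}
\gamma(t,x)=(\tau(t,x),\chi(x)),\qquad \partial_t\tau>0.
\label{carroll}
\end{equation}

\begin{theorem}\label{fock}
i. The operators (\ref{Lxi}) are defined on $V$ for every smooth vector
field $\xi$ and every $F\in\cA$, and they satisfy (\ref{rel}). With the
abelian algebra $\fn=\overline{A(\cA)}$ they form a realization with
$\Sigma=M$, in which $\partial_t$ has lowest energy.

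ii. Let $\gamma_s$ be a smooth path of Carrollian diffeomorphisms with
$\gamma_0=\mathrm{id}$ and $\partial_s\gamma_s=-\zeta_s\circ\gamma_s$. The
equation $\partial_sv=\LL_{\zeta_s}v$ has a propagator $W_s$, which
implements $\gamma_s$. A smooth homotopy of such paths with fixed end points
changes $W_1$ only by a factor $\exp A(F)$, $F\in\cA$.

iii. A diffeomorphism of $M$ is implemented if and only if it is Carrollian.
\end{theorem}

Appendix \ref{appB} contains the proof. Part {\em i} shows that the
obstruction in corollary \ref{group} does not exist at the level of the Lie
algebra. The necessity in part {\em iii} comes from theorem \ref{main}, so it
cannot be avoided by choosing another completion.

\section{Gauge algebras}\label{gauge}

A local Lie algebra \cite{Kir76} is the space $\fg$ of compactly supported
sections of a complex vector bundle over $M$, with a Lie bracket that is a
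bidifferential operator. Besides $\diff(M)$, examples are the gauge algebra
$map(M,\fk)$ of a Lie algebra $\fk$, the semi-direct product of these two,
and the Poisson and contact algebras.

The definitions of realization and support apply to $\fg$ as they stand. In
(\ref{impl}), $\gamma_*$ becomes a bundle automorphism which covers $\gamma$
and preserves the bracket. In definition \ref{deflow}, $U_t$ implements a
smooth one-parameter group $\Phi_t$ of such automorphisms, covering
$\phi_{-t}$. Appendix \ref{appA} is written in this generality, and proves
the following.

\begin{theorem}\label{local}
Theorem \ref{main} holds for every local Lie algebra.
\end{theorem}

For instance, let $M=\RR^N$ and let $\partial_0$ have lowest energy. If one
non-trivial Lorentz or Galilei boost is implemented, then
$\Sigma=\emptyset$. Thus neither the gauge algebra nor the diffeomorphism
algebra of Minkowski spacetime has an essential Poincar\'e covariant
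lowest-energy realization, whatever the Schwinger terms are. For the gauge
algebra this includes extensions by functionals of a connection.

Theorem \ref{fock} extends as well. Let $\fk$ be compact and semisimple, and
let $\MM$ be a unitary lowest-weight module for $Vir\ltimes\widehat\fk$,
with skew-symmetric currents $J^b(t)$. By section 4 of \cite{Lar99}, the
operators
\begin{equation}
\JJ_X=\int dt\,\sum_b X_b(t,q)J^b(t)
\label{JX}
\end{equation}
and (\ref{Lxi}) satisfy relations of the form (\ref{rel}) for the
semi-direct product, with $X\cdot F=0$. They act on $V$ for all smooth $X$.
Part {\em ii} of theorem \ref{fock} remains true when $\gamma_s$ is combined
with a smooth path of gauge transformations. In particular, every gauge
transformation homotopic to the identity is implemented. Appendix \ref{appB}
includes this case.

\appendix

\section{Proof of theorems \ref{main} and \ref{local}}\label{appA}

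We have $\Phi_t(f\xi)=(f\circ\phi_t)\,\Phi_t\xi$ for functions $f$. For
vector fields, $\Phi_t=(\phi_{-t})_*$. A sequence is $O(k^{-\infty})$ if
each continuous seminorm of it decays faster than every power of $k$.

\begin{lemma}\label{lower}
Let $H$ have lowest energy, let $\xi\in\fg$, and let $\varphi$ be a real
smooth function with $H\varphi<0$ on $\supp\xi$. Put
$\xi_k=e^{ik\varphi}\xi$ for $k=1,2,\dots$. There are $B_k\in\End V$ with
the following properties.

i. $B_k-\LL_{\xi_k}\in\fn$.

ii. For each $a$, all the $B_kV_a$ lie in one step. For each continuous
seminorm $p$ there are $p'$ and $r$ such that $p(B_kv)\leq k^rp'(v)$ on $V_a$.

iii. $B_kv=O(k^{-\infty})$ for every $v\in V$.
\end{lemma}

\noindent{\em Proof:}
Choose a Schwartz function $h$ such that $\hat h$ has compact support in
$(-\infty,0)$ and equals $1$ near the set of values of $H\varphi$ on
$\supp\xi$. Define
\begin{equation}
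\xi_k'=\int_{-1}^1kh(kt)\,\Phi_t\xi_k\,dt,\qquad
C_k=\int_{-1}^1kh(kt)\,U_t\LL_{\xi_k}U_{-t}\,dt.
\end{equation}
The second integral is taken on each vector. All sections that occur are
supported in one compact set, and $\|\xi_k\|_{C^r}=O(k^r)$. By the
continuity assumptions, the $C_k$ therefore have property {\em ii}. In
particular they are continuous on each step, and so on $V$. By (\ref{impl}),
the Riemann sums for $C_k-\LL_{\xi'_k}$ belong to $\fn$. Hence
\begin{equation}
C_k-\LL_{\xi_k'}\in\fn.
\label{A1}
\end{equation}

We next show that
\begin{equation}
\xi_k'-\xi_k=O(k^{-\infty}).
\label{A2}
\end{equation}
Write $\varphi\circ\phi_t=\varphi+tH\varphi+t^2\psi_t$, with $\psi$ real and
smooth. The substitution $t=s/k$ gives
\[
\xi_k'=e^{ik\varphi}\int_{-k}^kh(s)e^{isH\varphi}\,Z(s/k,s)\,ds,\qquad
Z(t,s)=e^{ist\psi_t}\,\Phi_t\xi.
\]
Expand in the first argument:
\[
Z(t,s)=\xi+\sum_{0<j<J}t^jZ_j(s)+t^JR(t,s).
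\]
Each $Z_j$ is a polynomial in $s$ whose coefficients are supported in
$\supp\xi$, and $\|R(t,s)\|_{C^r}\leq C(1+|s|)^{J+r}$ for $|t|\leq1$. The
remainder thus contributes $O(k^{r-J})$ to $\xi_k'$ in the $C^r$ norm. In
the other terms we may integrate over the whole line, with an error
$O(k^{-\infty})$. On $\supp\xi$,
\[
\int s^lh(s)e^{isH\varphi}ds=(-i)^l\hat h^{(l)}(H\varphi)=\delta_{l,0}.
\]
So the first term gives $\xi_k$, and the terms with $j>0$, which are
divisible by $s$, give zero. Since $J$ is arbitrary, (\ref{A2}) follows.

Finally we show that
\begin{equation}
C_kv=O(k^{-\infty}).
\label{A3}
\end{equation}
The orbit of $v$ lies in a step $V_b$, which is closed. Hence
\[
U_{-t}v=\sum_{j<J}t^jv_j+t^Jw(t),
\]
where $v_j\in V_b$ and $w(t)$ is bounded in $V_b$ for $|t|\leq1$. Given
$p$, there are $r$ and $p'$ such that
$p(U_t\LL_{\xi_k}w)\leq k^rp'(w)$ for all $w\in V_b$ and $|t|\leq1$. The
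exponent $r$ does not depend on $J$. The remainder thus contributes
$O(k^{r-J})$ to $p(C_kv)$. The other terms are
\[
\int_{-1}^1t^jkh(kt)\,U_t\big(\LL_{\xi_k}v_j\big)\,dt.
\]
The Fourier transform of $t^jkh(kt)$ is supported in $k\supp\hat h$, which
lies below $E_0$ for large $k$. The integral over the whole line then
vanishes, by condition {\em ii} of definition \ref{deflow}. The integral
over $|t|>1$ is $O(k^{-\infty})$, because $h$ decays rapidly while
$U_t\LL_{\xi_k}v_j$ grows polynomially in $t$ and $k$. This proves
(\ref{A3}).

By (\ref{A1})--(\ref{A3}), the operators $B_k=C_k+\LL_{\xi_k-\xi_k'}$ have
all three properties.
\qed

Suppose now that $H(x)$ and $H'(x)$ are non-zero, and that they are not
positive multiples of each other. Some covector at $x$ is then negative on
$H(x)$ and positive on $H'(x)$. Choose a real smooth function $\varphi$ and
a neighbourhood $O$ of $x$ such that
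\[
H\varphi<0<H'\varphi\qquad\hbox{on }O.
\]
Let $\xi,\eta\in\fg$ be supported in $O$. Apply lemma \ref{lower} to
$(H,\xi,\varphi)$ and to $(H',\eta,-\varphi)$, and call the resulting
operators $B_k$ and $B'_k$. By properties {\em ii} and {\em iii},
\begin{equation}
[B_k,B_k']\,v=O(k^{-\infty})\qquad\hbox{for every }v\in V.
\label{A4}
\end{equation}
In the bracket of the two sections the oscillations cancel. Since this
bracket is a bidifferential operator,
\[
[e^{ik\varphi}\xi,e^{-ik\varphi}\eta]=\sum_{j=0}^dk^j\theta_j,
\qquad\theta_0=[\xi,\eta],
\]
with $\theta_j\in\fg$ independent of $k$. Property {\em i} and (\ref{ext})
give
\begin{equation}
\sum_{j=0}^dk^j\LL_{\theta_j}-[B_k,B_k']\in\fn.
\label{A5}
\end{equation}
Divide by $k^d$ and let $k\to\infty$. As $\fn$ is closed, (\ref{A4}) yields
$\LL_{\theta_d}\in\fn$. Remove this term from (\ref{A5}) and repeat. The last
step gives $\LL_{[\xi,\eta]}\in\fn$. Hence $x\notin\Sigma$.

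If $W$ implements $\gamma$, the group $WU_tW^{-1}$ satisfies definition
\ref{deflow} for $\gamma_*H$. This gives the last sentence of theorem
\ref{main}.
\qed

\section{Proof of theorem \ref{fock}}\label{appB}

To include section \ref{gauge}, we allow $\xi,\eta,\zeta$ to have a gauge
component $X$, in which case $\LL$ contains the term (\ref{JX}).

\subsection*{The operators}

We need the linear energy bounds \cite{GW84,GW85}. In a unitary
positive-energy module, the $m$-th mode $Y_m$ of the Virasoro field or of a
current satisfies
\begin{equation}
\|Y_mv\|_0\leq C(1+|m|)^2\|v\|_1.
\label{lin}
\end{equation}
The oscillators $q^i_m$ and $p_{i,m}$ obey the same bound.

Let $P(t)$ be a normally ordered monomial in $\tilde q$, its derivatives and
$\tilde p$, possibly multiplied by $T$ or $J^b$. On a vector of energy $e$,
its $m$-th mode is a sum of at most $C(1+e+|m|)^C$ non-zero products of
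modes, with all indices of size at most $C(1+e+|m|)$. By (\ref{lin}), its
norm on that eigenspace is at most polynomial in $e$ and $m$. It follows
that $(f,v)\mapsto\int fP\,dt\;v$ is jointly continuous, for
$f\in C^\infty(S^1)$ and the norms $\|\cdot\|_r$.

Insert (\ref{taylor}) in (\ref{Lxi}) and sort the terms by the amount $d$ by
which they change the charge:
\[
\LL_\xi=\sum_{d\geq-1}\LL^{(d)}_\xi,\qquad
A(F)=\sum_{d\geq0}A^{(d)}(F).
\]
For fixed $d$ there are finitely many monomials $P$. Each is smeared with a
function of $t$ that depends smoothly on $x$, and is possibly composed with
$\partial/\partial x^i$. These monomials lie in a finite-dimensional
representation of $U(n)$, so they connect a given type $\lambda$ to only
finitely many others. Hence, for $v\in V_a$, each component of $\LL_\xi v$ is
a finite sum. It depends continuously on $(\xi,v)$, and
$\LL_\xi v\in V_{a+1}$. Likewise $(F,v)\mapsto A(F)v$ is continuous from
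$\cA\times V_a$ to $V_a$.

Polynomial data are dense, so (\ref{rel}) extends to all $\xi,\eta,F$ and
$v$. The closure $\fn$ of $A(\cA)$ is abelian and is normalized by the
$\LL_\xi$, by separate continuity of the bracket. We thus have a
realization. The operators $U_t=e^{itE}$ act on each component, preserve
the norms $\|\cdot\|_r$ and implement time translations. They satisfy
definition \ref{deflow} with $E_0=0$.

Suppose that $\xi$ is a vector field with $\LL_\xi\in\fn$. Then $\LL_\xi$
commutes with $A(f(t)q^i)$ for all $f\in C^\infty(S^1)$, so
\[
\int f(t)\big(\xi^i(t,q)-\xi^0(t,q)\dot q^i\big)\,dt=0.
\]
The part of charge $0$ gives $\xi^i=0$. The part of charge $1$ then says
that $f(t)\xi^0(t,x)$ is independent of $t$ for every $f$, so $\xi^0=0$.
Therefore $\Sigma=M$, and part {\em i} is proved.

\subsection*{The propagator}

Let $\zeta=\zeta^0(t,x)\partial_t+\zeta^i(x)\partial_i+X(t,x)$ be real. The
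generators of Carrollian paths have this form. Because $\zeta^i$ does not
depend on time,
\[
\LL_\zeta^{(-1)}=\zeta^i(x)\int\tilde p_i\,dt=0.
\]
Thus $\LL_\zeta$ is triangular with respect to the charge. Its diagonal part is
\begin{align}
\LL^{(0)}_\zeta&=\zeta^i(x)\frac\partial{\partial x^i}+D(x)+\Theta(x),
\qquad D(x)=\partial_j\zeta^i(x)\int\no{\tilde q^j\tilde p_i}\,dt,
\nonumber\\
\Theta(x)&=\int dt\,\Big\{\zeta^0(t,x)\big(T-\no{\dot q^i\tilde p_i}\big)
 +\sum_bX_b(t,x)J^b\Big\}.
\label{diag}
\end{align}
The operator $D(x)$ belongs to the complexified Lie algebra of $U(n)$. It
commutes with $E$, and on a fixed $S_\lambda$ it is bounded in each norm.
This is the reason for separating the types $\lambda$ in (\ref{V}).

By (\ref{adj}), $\tilde p_i(t)^*=i\dot q^i(t)/2\pi$. Hence
$-\no{\dot q^i\tilde p_i}$ is the Virasoro field of $n$ complex chiral
currents, and it is unitary for our inner product. So $\Theta(x)$ is
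skew-symmetric, commutes with $U(n)$, and is a rapidly convergent sum of
modes $Y_m$ that obey (\ref{lin}). Since $Y_m$ shifts the energy by $m$,
\[
\|Y_mv\|_r\leq C_r(1+|m|)^{r+2}\|v\|_{r+1},\qquad
\big\|[(1+E)^r,Y_m]v\big\|_0\leq C_r(1+|m|)^{r+2}\|v\|_r.
\]
Together with skew-symmetry, this shows that $Q=D+\Theta$ satisfies
\begin{equation}
\|Qv\|_r\leq C_r\|v\|_{r+1},\qquad
|\mathrm{Re}\,\langle Qv,v\rangle_r|\leq C_r\|v\|_r^2
\qquad(v\in S_\lambda).
\label{energy}
\end{equation}
If $\zeta$ depends smoothly on further variables, the constants are locally
uniform in these and in $x$. The first estimate then also holds for all
derivatives of $Q$.

\begin{lemma}\label{ode}
Let $Q(s,y)$ be such a family, where $y$ is a finite-dimensional parameter.
The equation $\partial_sv=Q(s,y)v$ has a unique solution in $S_\lambda$ for
every initial value and initial time. The propagator is bounded in each norm
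$\|\cdot\|_r$, locally uniformly, and the solution is smooth in all variables.
\end{lemma}

\noindent{\em Proof:}
Let $\Pi_R$ be the projection on energies at most $R$, which has finite
rank. Solve $\partial_sv_R=\Pi_RQv_R$ with initial value $\Pi_Rv$. By
(\ref{energy}) and Gronwall's inequality, $\|v_R(s)\|_r\leq C\|v\|_r$,
uniformly in $R$. Hence
\[
\partial_sv_R-Qv_R=-(1-\Pi_R)Qv_R
\]
tends to zero in every norm. Gronwall's inequality for $v_R-v_{R'}$ shows
that $v_R$ converges to a solution, and the same inequality gives uniqueness.
For the propagator $P_y(s,s')$ we have Duhamel's formula
\[
P_{y'}(s,s')-P_y(s,s')=\int_{s'}^sP_{y'}(s,u)\big(Q(u,y')-Q(u,y)\big)
P_y(u,s')\,du.
\]
It gives continuity and differentiability in $y$, and by iteration
smoothness. Derivatives in $s$ and $s'$ are given by the equation itself.
\qed

Let $\gamma_s$ be as in part {\em ii}, with spatial part $\chi_s$. Under the
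substitution $w(s,x)=v(s,\chi_s(x))$, the equation
$\partial_sv=\LL^{(0)}_{\zeta_s}v$ loses its first order term and takes the
form in lemma \ref{ode}, with $y=x$. It therefore has a continuous
propagator on $C^\infty(\RR^n,S_\lambda)$.

In the full equation $\partial_sv=\LL_{\zeta_s}v$ on $V_a$, the component
$v_\lambda$ satisfies the diagonal equation with a source. The source involves
finitely many components, all of smaller charge. Induction on the charge,
starting at $-a$, and variation of constants give a unique solution. Solving
backwards gives the inverse. We obtain an automorphism $W_s$ of every
step, and $W_sv$ is smooth in $s$ and in any further parameters.

\subsection*{Covariance}

The space $\cA$ consists of the formal expansions of second order Lagrangians
along the locus $\dot q=\ddot q=0$. This locus is the set of 2-jets of time
lines, so Carrollian diffeomorphisms preserve it. They therefore act
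on $\cA$, continuously and smoothly in parameters. We write $\gamma_{s*}$ for
the action on both $\cA$ and the Lie algebra, including the gauge
transformation if there is one. Then
\[
\partial_s\gamma_{s*}\xi=[\zeta_s,\gamma_{s*}\xi],\qquad
\partial_s\gamma_{s*}F=\zeta_s\cdot\gamma_{s*}F.
\]
Given $\xi$ and $F$, put
\[
F_s=\gamma_{s*}\Big(F+\int_0^s\gamma_{u*}^{-1}\,
 c(\zeta_u,\gamma_{u*}\xi)\,du\Big),\qquad
R_s=\LL_{\gamma_{s*}\xi}+A(F_s).
\]
By (\ref{rel}), $\partial_sR_s=[\LL_{\zeta_s},R_s]$. Hence $R_sW_sv$ and
$W_sR_0v$ solve the same equation in one step, with the same initial value.
By uniqueness,
\begin{equation}
W_s\big(\LL_\xi+A(F)\big)W_s^{-1}=\LL_{\gamma_{s*}\xi}+A(F_s).
\label{cov}
\end{equation}
The case $\xi=0$ shows that $W_s$ normalizes $A(\cA)$, and so $\fn$. The case
$F=0$ then shows that $W_s$ implements $\gamma_s$.

Next let the path depend on a parameter $u$, with fixed end points, and let
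$\eta$ be the generator in the $u$ direction. Then
$\partial_u\zeta-\partial_s\eta+[\zeta,\eta]=0$, and (\ref{rel}) gives
\[
\partial_s\Big(W^{-1}\big(\partial_uW-\LL_\eta W\big)\Big)
=W^{-1}A(c(\zeta,\eta))\,W.
\]
Since $\eta=0$ at $s=0$ and $s=1$, (\ref{cov}) shows that
$W_1^{-1}\partial_uW_1=A(F_u)$, where $F_u$ is a smooth curve in $\cA$. The
operators $A(F)$ commute. They can be exponentiated, because $A^{(0)}(F)$ is
multiplication by a function of $x$ and the other terms raise the charge. So
the homotopy multiplies $W_1$ by $\exp A(\int F_u\,du)$. This proves part
{\em ii}.

\subsection*{The implemented diffeomorphisms}

Let $\gamma$ be implemented. Since $\Sigma=M$, theorem \ref{main} shows that
$\gamma_*\partial_t$ is everywhere a positive multiple of $\partial_t$. Thus
$\gamma$ has the form (\ref{carroll}).

Conversely, (\ref{carroll}) is the composite of $(t,x)\mapsto(\tau(t,x),x)$
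and $(t,x)\mapsto(t,\chi(x))$. The first map is joined to the identity by
lifting $\tau$ to $\RR\times\RR^n$ and interpolating linearly. The path
\[
x\mapsto s^{-1}\big(\chi(sx)-\chi(0)\big)+s\chi(0)
\]
joins $\chi$ to a linear map. This in turn is joined in $GL(n,\RR)$ to the
identity or to the reflection $x^1\mapsto-x^1$. The reflection is implemented
by letting it act on $x$ and, as an element of $U(n)$, on $\FF$. By part
{\em ii}, every Carrollian diffeomorphism is therefore implemented.
\qed

\end{document}
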